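\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Decay at the critical mass for the 2D PKSNS system]{Global existence and decay at the critical mass for the 2D Patlak-Keller-Segel-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Patlak-Keller-Segel-Navier-Stokes system on the plane with mass at most $8\pi$. For every initial velocity of finite energy, a global solution starts from every nonnegative measure except a point mass $8\pi$. For bounded data the maximum of the density grows at most like $2\|n_{in}\|_{\infty}\log t$, and the constant $2$ is optimal. Under gravity of any nonzero strength there is no growth: the density is $O(t^{-1/2}\log^Ct)$, also at the critical mass. For mass $8\pi(1+\delta)$, gravity extends the lifespan from $O(1/\delta)$ to at least $\exp(\delta^{-1/13})$. The main point is that a slowly decaying density is close to a stationary bubble at most times, while the fluid cannot carry the weight of a bubble without deforming it.
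\end{abstract}

\maketitle

\section{Introduction}

We study the parabolic-elliptic Patlak-Keller-Segel (PKS) equation in a viscous incompressible fluid filling $\R^2$:
\begin{equation}\label{ksns}
\left\{
\begin{array}{l}
\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c=n,\\
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0,\\
(n,u)|_{t=0}=(n_{in},u_{in}).
\end{array}
\right.
\end{equation}
The unknowns are the cell density $n\ge0$, the velocity $u$ and the pressure $P$, and $\nabla c=-\frac{x}{2\pi|x|^2}*n$. We always assume that the potential satisfies $\nabla\phi\in L^\infty(\R^2\times(0,\infty))$. Gravity corresponds to a constant $\nabla\phi\ne0$. The conserved mass of $n$ is denoted by $M>0$.

Without the fluid, the identity
\begin{equation}\label{virial}
\frac{d}{dt}\int_{\R^2}|x|^2n\,dx=4M\Big(1-\frac{M}{8\pi}\Big)
\end{equation}
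forces blow-up when $M>8\pi$. Global existence was proved by Blanchet, Dolbeault and Perthame \cite{BDP} for $M<8\pi$ and by Blanchet, Carrillo and Masmoudi \cite{BCM} for $M=8\pi$. Wei \cite{Wei} extended it to all $L^1$ data with $M\le8\pi$. Bedrossian and Masmoudi \cite{BM} proved local well-posedness for measures whose atoms are smaller than $8\pi$. At the critical mass there are stationary solutions, the \emph{bubbles}
\[
U_{\lambda,b}(x)=\frac{8\lambda^2}{(\lambda^2+|x-b|^2)^2},\qquad U=U_{1,0}.
\]
Solutions that concentrate a bubble in infinite time were constructed in \cite{GM,DDDMW}. Buseghin and Collot \cite{BC} recently showed that every critical solution with finite second moment does so, and that its maximum grows like $\log t$.

For the coupled system with $\phi=c$, global existence is due to Gong and He \cite{GH} when $M<8\pi$ and to Lai, Wei and Zhou \cite{LWZ} when $M\le8\pi$. The work closest to ours is that of Wang, Wei and Zhang \cite{WWZ}. They proved that \eqref{ksns} has a global solution if $n_{in}\in L^1\cap L^\infty$, $u_{in}\in H^1$ and $M\le8\pi$. With $A=\|n_{in}\|_\infty$, their bounds are
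\begin{equation}\label{old}
\|n(t)\|_\infty\le\frac{8\pi A}{8\pi-M}\quad(M<8\pi),\qquad
\|n(t)\|_\infty\le8A(1+4At)\quad(M=8\pi).
\end{equation}
Since then the system with a parabolic signal equation has been treated for subcritical mass \cite{DWZ,Zhang}. In domains with boundary, buoyancy is known to prevent blow-up if the fluid obeys Darcy's law \cite{HKY}, and in certain viscous models if it is strong enough \cite{HK,Hu}.

These results leave three questions about \eqref{ksns}. Which initial data are admissible? What is the optimal form of \eqref{old}? Does concentration in infinite time survive under gravity? We answer all three.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and
\[
N(t)=\|n(t)\|_\infty,\qquad f=n\nabla\phi,\qquad \omega=\nabla^\perp\cdot u,\qquad\nabla^\perp=(-\partial_2,\partial_1).
\]
A \emph{regular solution} on $[0,T]$ is a mild solution with $0\le n\in L^\infty(0,T;L^1\cap L^\infty)$ and $u\in L^\infty(0,T;H^1)$. For data in these spaces it exists locally, is unique, and continues as long as $N$ stays bounded \cite[Theorem 6.1 and Section 2]{WWZ}. Now let $n_{in}$ be a finite nonnegative measure and let $u_{in}\in L^2$ be divergence free. A \emph{global solution} is a pair $(n,u)$ that is regular on each compact subinterval of $(0,\infty)$ and satisfies, as $t\to0$,
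\[
n(t)\to n_{in}\ \text{against bounded continuous functions},\quad u(t)\to u_{in}\ \text{in }L^2,\quad tN(t)=O(1).
\]

\begin{Thm}\label{thm:main}
Let $n_{in}$ be a nonnegative measure of mass $M\le8\pi$, and let $u_{in}\in L^2(\R^2)$ be divergence free.
\begin{itemize}
\item[(a)] A global solution of \eqref{ksns} exists if and only if $n_{in}$ is not a point mass $8\pi$. It is unique if $n_{in}$ has no atoms, in particular if $n_{in}\in L^1$.
\item[(b)] If $\eps=1-\frac M{8\pi}>0$, then $N(t)\le\frac{C}{\eps t}\log\frac2\eps$ with an absolute constant $C$. If $M\le 8\pi$ and $A=\|n_{in}\|_\infty<\infty$, then
\begin{equation}\label{log}
N(t)\le A\big(2\log(e+At)+4\log\log(e+At)+40\big),\qquad t>0.
\end{equation}
\item[(c)] Suppose that, for some unit vector $\nu$ and some $g>0$,
\begin{equation}\label{grav}
\nu\cdot\nabla\phi\ge g\quad\text{a.e. in }\R^2\times(0,\infty).
\end{equation}
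Then every global solution satisfies
\begin{equation}\label{decay}
N(t)\le C\,t^{-1/2}(\log t)^{C_0},\qquad t\ge2,
\end{equation}
where $C_0$ is absolute and $C$ depends on the solution and on $\phi$.
\end{itemize}
\end{Thm}

The mechanism behind (c) also acts above the critical mass.

\begin{Thm}\label{thm:life}
Assume \eqref{grav} and let $K>0$. There is $\delta_0=\delta_0(K,g,\|\nabla\phi\|_\infty)>0$ with the following property. If $0\le n_{in}\in L^1\cap L^\infty$, $u_{in}\in H^1$ is divergence free, and
\[
\|n_{in}\|_\infty+\|\nabla u_{in}\|_2\le K,\qquad M\le8\pi(1+\delta),\qquad0<\delta\le\delta_0,
\]
then the regular solution exists, with $N(t)\le\log^2(1/\delta)$, for $0\le t\le\exp(\delta^{-1/13})$.
\end{Thm}

\begin{Rem}
Part (a) removes the assumptions $n_{in}\in L^\infty$ and $\nabla u_{in}\in L^2$ of \cite[Theorem 1.1]{WWZ}. Part (b) replaces the linear growth in \eqref{old} by a bound whose leading constant is optimal; see Theorem \ref{thm:drift}(iii). Part (c) shows that arbitrarily weak gravity excludes concentration in infinite time, with no smallness, symmetry or moment condition. Theorem \ref{thm:life} should be compared with the lifespan $O(1/\delta)$ that \eqref{virial} gives without the fluid.
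\end{Rem}

\begin{Rem}
Condition \eqref{grav} cannot be weakened to $|\nabla\phi|\ge g$. If $\phi$ and $n_{in}$ are radial and $u_{in}=0$, then $f$ is a gradient and $u\equiv0$, so logarithmic growth can occur.
\end{Rem}

\begin{Rem}
We do not claim that the exponent $1/2$ in \eqref{decay} is optimal. We also leave open whether the solutions of Theorem \ref{thm:life} are global, and whether uniqueness holds for data with atoms.
\end{Rem}

Both theorems rely on the following estimates, whose proof uses only the equation for $n$ and $\nabla\cdot u=0$. Let $n^*(\cdot,t)$ be the decreasing rearrangement of $n(\cdot,t)$ on $[0,\infty)$, and set
\begin{equation}\label{defV}
k(s,t)=\int_0^sn^*(s',t)\,ds',\qquad V(z,t)=\int_0^z\Big(1-\frac{k(4\pi z',t)}{8\pi}\Big)dz'.
\end{equation}

\begin{Thm}\label{thm:drift}
Let $(n,u)$ be a regular solution on $[0,T]$.
\begin{itemize}
\item[(i)] If $M\le8\pi(1+\delta)$ with $0\le\delta\le1$, then
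\begin{equation}\label{univ}
V(T,0)\le\max\Big\{200\,\delta T,\ 320\,\frac{\log(1+TN(T))}{N(T)}\Big\}.
\end{equation}
\item[(ii)] If $M\le8\pi$, then \eqref{log} holds on $[0,T]$.
\item[(iii)] If $\phi=0$, $u_{in}=0$ and $n_{in}=A\mathbf 1_{\{|x|^2<8/A\}}$, then $N(t)/\log t\to2A$ as $t\to\infty$.
\end{itemize}
\end{Thm}

The differential inequality for $k$ goes back to D\'iaz and Nagai \cite{DN}, and its independence of $u$ is the key observation of \cite{WWZ}. We integrate it once more and compare $V$ with explicit time-dependent functions. To obtain decay we show that a density with $tN(t)\gg1$ is close to a bubble at most times. Here we use the link between $\int\sqrt n$ and the sharp Gagliardo--Nirenberg inequality found by Blanchet, Carlen and Carrillo \cite{BCC} (see \cite{DWZ,Zhang} for truncated versions), and the stability argument of Carlen and Figalli \cite{CF}. The last ingredient is a force balance. A flow that preserves a bubble is circular in the frame of the bubble, and a circular flow cannot support its weight.

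Section 2 derives Theorems \ref{thm:main} and \ref{thm:life} from Theorem \ref{thm:drift} and two propositions. Theorem \ref{thm:drift} is proved in Section 3, and the two propositions in Sections 4 and 5. The appendix contains the rearrangement inequality and the comparison principle.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:life}}

We use the following standard consequences of parabolic regularity. A regular solution has $n\in C([0,T];L^1)$ and $u\in L^2(0,T;H^2)$. For $t>0$ and $2\le p<\infty$ we have $n>0$, $n\in C_t(W^{1,1}\cap W^{2,p})\cap C^1_t(L^1\cap L^p)$ and $u\in C_tW^{1,p}$. Moreover,
\begin{equation}\label{energy}
\frac{d}{dt}\|u\|_2^2+2\|\omega\|_2^2\le2\|f\|_2\|u\|_2,\qquad\frac{d}{dt}\|\omega\|_2^2\le\|f\|_2^2,
\end{equation}
and, for $\psi\in C^2_b(\R^2)$,
\begin{equation}\label{weak}
\begin{gathered}
\frac{d}{dt}\int n\psi=\int nu\cdot\nabla\psi+\mathcal Q_\psi,\\
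\mathcal Q_\psi=\int n\Delta\psi-\frac1{4\pi}\iint\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^2}\,n(x)n(y).
\end{gathered}
\end{equation}
\emph{Rescaling by $\lambda$} means passing to $(\lambda^2n,\lambda u,\phi)(\lambda x,t_0+\lambda^2t)$. This preserves \eqref{ksns} and $M$, and multiplies $N$, $\nabla\phi$ and $\|\nabla u\|_p$ by $\lambda^2$, $\lambda$ and $\lambda^{2-2/p}$ respectively. After a rotation we may take $\nu=(1,0)$ in \eqref{grav}.

Put
\[
\|h\|_X=\|\nabla h\|_2+\|h\|_{4/3},\qquad\U_\Lambda=\{U_{\lambda,b}:\Lambda^{-1}\le\lambda\le\Lambda,\ b\in\R^2\}.
\]
The next two propositions concern regular solutions on $[0,2\tau]$ such that
\begin{equation}\label{H}
M\le8\pi(1+\tau^{-1}),\qquad N(t)\le2\ \text{ on }[0,2\tau],\qquad N(2\tau)\ge1.
\end{equation}
In both, $\tau$ exceeds a large absolute constant, $L=\log\tau$, and $C$ is absolute.

\begin{Prop}\label{prop:bubble}
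If \eqref{H} holds, then $\displaystyle\int_0^\tau\dist_X(n(t),\U_L)^2\,dt\le L^C$.
\end{Prop}

\begin{Prop}\label{prop:force}
Assume \eqref{H}. Suppose that, for some $\gamma>0$, $\Omega\ge1$ and $4\le p<\infty$,
\begin{equation}\label{HF}
\partial_1\phi\ge\gamma,\qquad|\nabla\phi|\le\Omega^2,\qquad p\|\nabla u(t)\|_p\le\Omega
\end{equation}
throughout the time interval. Then $\gamma\le L^C\Omega^2\tau^{-1/2}$.
\end{Prop}

The bound on $\nabla u$ will come from the following lemma.

\begin{Lem}\label{lem:vort}
For a regular solution and $4\le p<\infty$,
\[
\|\nabla u(t)\|_p\le Cp^2t^{1/p}\bigg(t^{-1/2}\|\nabla u_{in}\|_2+\sup_{0<\sigma\le t}\Big(\frac1\sigma\int_{t-\sigma}^t\|f\|_2^2\,ds\Big)^{1/2}\bigg),
\]
with $C$ absolute.
\end{Lem}

\begin{proof}
Solve $\partial_s\psi+u\cdot\nabla\psi+\Delta\psi=0$ backwards from $\psi(t)\in C_c^\infty$ with $\|\psi(t)\|_{p'}=1$. Nash's $L^1$--$L^2$ estimate \cite{Nash} is unaffected by a divergence-free drift. Interpolating it with the $L^2$ contraction and using the energy identity, we get
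\[
2\int_0^{t-\sigma}\|\nabla\psi\|_2^2\,ds\le\|\psi(t-\sigma)\|_2^2\le C\sigma^{2/p-1}.
\]
Since $\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=\nabla^\perp\cdot f$,
\[
\int\omega(t)\psi(t)=\int\omega(0)\psi(0)-\int_0^t\!\!\int f\cdot\nabla^\perp\psi .
\]
The interval $[t-2\sigma,t-\sigma]$ contributes at most $C\sigma^{1/p}$ times the supremum in the statement. The sum of $\sigma^{1/p}$ over $\sigma=2^{-j}t$, $j\ge1$, is at most $Cp\,t^{1/p}$. Finally, $\|\nabla u\|_p\le Cp\|\omega\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step I: Existence.} Suppose that $n_{in}$ is not a point mass $8\pi$. Then there are $r>0$ and $M_0<8\pi$ such that every disc of radius $2r$ has mass at most $M_0$. Mollifying the data preserves this property, and by Theorem \ref{thm:drift}(ii) it gives global regular solutions. We claim that they satisfy
\begin{equation}\label{short}
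tN(t)\le4\tau\qquad(0<t\le t_1),
\end{equation}
with $\tau$ and $t_1\le\min\{1,r^2\}$ independent of the mollification.

Suppose that $T\le t_1$ is the first time at which $TN(T)=4\tau$. Rescaling the interval $[T/2,T]$ by $N(T)^{-1/2}$ gives \eqref{H}. By Proposition \ref{prop:bubble}, at some time the rescaled density is within $L^C\tau^{-1/2}$ of $\U_L$ in $L^{4/3}$. Hence some disc of radius $\sqrt\tau$ has mass at least $8\pi-L^C\tau^{-1/4}$. Fix $\tau$ so large that this exceeds $(8\pi+M_0)/2$. In the original variables the disc has radius $\sqrt T/2\le r$.

On $(0,T]$ we have $\|n\|_2\le Ct^{-1/2}$, so $\|u\|_2\le C$ by \eqref{energy}. Then \eqref{weak} gives
\begin{equation}\label{move}
\Big|\int\psi\,(n(t)-n(0))\Big|\le C\big(\sqrt t\,\|\nabla\psi\|_\infty+t\|\nabla^2\psi\|_\infty\big).
\end{equation}
Thus discs of radius $r$ have mass at most $M_0+C_r\sqrt{t_1}$. For small $t_1$ this is a contradiction, which proves \eqref{short}.

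By \eqref{short}, Theorem \ref{thm:drift}(ii) and \eqref{energy}, the approximate solutions are bounded in the regular class on each $[t_0,T]\subset(0,\infty)$. There $n$ is also bounded in $L^2H^1$, and it is tight by \eqref{weak}. The Aubin--Lions lemma gives a limit that is regular on each such interval. Its density attains $n_{in}$ by \eqref{move}. Its velocity attains $u_{in}$ weakly by the equation, and strongly because $\|u(t)\|_2\le\|u_{in}\|_2+C\sqrt t$.

\textbf{Step II: The point mass $8\pi$.} Any global solution has $\|f\|_2\le Ct^{-1/2}$ near $t=0$. By \eqref{energy}, $\int_0^1\|\omega\|_2^2<\infty$ and
\[
t\|\omega(t)\|_2^2\le2\int_{t/2}^t\|\omega\|_2^2+t\int_{t/2}^t\|f\|_2^2\longrightarrow0 .
\]
Therefore
\begin{equation}\label{u4}
t^{1/4}\|u(t)\|_4\to0\qquad(t\to0).
\end{equation}
Suppose that $n_{in}$ is the mass $8\pi$ at the origin. Let $\psi_R=|x|^2/(1+|x|^2/R^2)$ and $S_R(t)=\sup_{s\le t}\int\psi_Rn(s)$. We have $|\nabla\psi_R|^2\le4\psi_R$ and $\int n|u|^2\le\|n\|_2\|u\|_4^2=o(1/t)$. Hence, uniformly in $R$,
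\[
S_R(t)\le\int_0^t|\mathcal Q_{\psi_R}|\,ds+o(\sqrt t)\sqrt{S_R(t)} .
\]
As $R\to\infty$, $\mathcal Q_{\psi_R}$ converges boundedly to $4M-M^2/2\pi=0$. So $\int|x|^2n(t)=o(t)$. But $N(t)\le C/t$ forces $\int|x|^2n(t)\ge t/C'$. Thus no solution exists.

\textbf{Step III: Uniqueness and part (b).} We use $\|\nabla c\|_4\le C\|n\|_{4/3}$ and the heat estimates
\[
\|e^{t\Delta}\nabla\cdot(hv)\|_q\le Ct^{-3/4}\|h\|_q\|v\|_4\quad(q=\tfrac43,\,4),\qquad\|e^{t\Delta}h\|_4\le Ct^{-1/2}\|h\|_{4/3}.
\]
For $0<\eta<1/2$ and small $t$, Duhamel's formula on $[(1-\eta)t,t]$ gives
\[
t^{1/4}\|n(t)\|_{4/3}\le C\big(t\|e^{\eta t\Delta}n((1-\eta)t)\|_\infty\big)^{1/4}+C\eta^{1/4}.
\]
If $n_{in}$ has no atoms, then $\limsup_{t\to0}\sup_x\int_{B(x,r)}n(t)$ tends to zero with $r$. So the first term on the right tends to zero with $t$, and we obtain $t^{1/4}\|n(t)\|_{4/3}\to0$.

For two solutions with the same data, let
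\[
Y(T)=\sup_{t<T}t^{1/4}\big(\|n_1-n_2\|_{4/3}+\|u_1-u_2\|_4\big).
\]
Duhamel's formula from $t=0$, the estimates above and \eqref{u4} yield $Y(T)\le(o(1)+C\sqrt T)Y(T)$ as $T\to0$. The solutions therefore agree for a short time, and hence for all time.

For the first bound in (b), apply \eqref{univ} with $\delta=0$ from an initial time $t_0\to0$, and use $V(z,t_0)\ge\eps z$. The bound \eqref{log} holds for the approximations in Step I, and hence for the unique solution.

\textbf{Step IV: Decay.} Starting from a positive time, we may assume that the solution is regular on $[0,\infty)$. Consider a large time $T$ such that
\[
\sqrt T\,N(T)=\max_{t\le T}\sqrt t\,N(t)\ge1 .
\]
It suffices to prove $\sqrt T N(T)\le(\log T)^{C_0}$ for all such $T$.

Put $a=N(T)$. By \eqref{log}, $T^{-1/2}\le a\le C\log T$. For $t\le T$ we have $N(t)\le a\sqrt{T/t}$, so $\|f(t)\|_2^2\le Ca\sqrt{T/t}$. Lemma \ref{lem:vort} with $p=\log T$ gives
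\[
p\|\nabla u(t)\|_p\le C\sqrt a\,\log^3T,\qquad T/2\le t\le T .
\]
Rescale $[T/2,T]$ by $\lambda=a^{-1/2}$, and note that $\lambda^{-2/p}\le C$. For large $T$, conditions \eqref{H} and \eqref{HF} then hold with
\[
\tau=aT/4\ge\sqrt T/4,\qquad\gamma=g\lambda,\qquad\Omega=C\lambda\log^3T .
\]
Proposition \ref{prop:force} gives $\lambda\le(\log T)^{C_0}\lambda^2(aT)^{-1/2}$ for large $T$, with $C_0$ absolute. This says that $a\sqrt T\le(\log T)^{C_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:life}]
Let $a=\log^2(1/\delta)>2K$, and let $T$ be the first time at which $N=a$. If there is no such time, we are done. The maximum principle gives $N(t)\le K/(1-Kt)$ for $t<1/K$, so $T\ge1/(2K)$. Since $V_z(z,0)\ge\max\{1-Kz/2,-\delta\}$, we have $V(T,0)\ge1/(4K)-\delta T$. By \eqref{univ},
\[
\frac1{4K}\le201\,\delta T+320\,\frac{\log(1+aT)}a .
\]
For small $\delta$ this forces $T>4/(a\delta)$.

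Lemma \ref{lem:vort} with $p=\log T$ gives $p\|\nabla u\|_p\le C\sqrt a\log^3T$ on $[T/2,T]$. Rescale $[T-2/(a\delta),T]$ by $a^{-1/2}$. Then \eqref{H} and \eqref{HF} hold with $\tau=1/\delta$, $\gamma=ga^{-1/2}$ and $\Omega=C\log^3T$. Proposition \ref{prop:force} yields $\log^6T\ge\delta^{-1/2}\log^{-C}(1/\delta)$. Hence $\log T\ge\delta^{-1/13}$ if $\delta_0$ is small.
\end{proof}

\section{Proof of Theorem \ref{thm:drift}}

Let $\A W=zW_{zz}+W_z-W_z^2$. Consider continuous functions $W$ on $[0,R]\times[0,T]$, or on $[0,\infty)\times[0,T]$ if $R=\infty$, such that $W_z$ and $W_{zz}$ are continuous and $|W_z|\le1$ for $z,t>0$. We call $W$ a \emph{supersolution} if
\[
W(z,t_2)-W(z,t_1)\ge\int_{t_1}^{t_2}\A W(z,t)\,dt\qquad(z>0,\ 0<t_1<t_2\le T),
\]
and a \emph{subsolution} if the opposite inequality holds. The next two facts are proved in the appendix.

\begin{Prop}\label{prop:V}
For a regular solution with $M\le16\pi$, the function $V$ in \eqref{defV} is a supersolution.
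\end{Prop}

\begin{Prop}\label{prop:comp}
Let $W^-$ be a subsolution and $W^+$ a supersolution, with $W^-\le W^+$ at $t=0$ and at $z=0$. Assume one of the following:
\begin{itemize}
\item[(i)] $R<\infty$ and $W^-\le W^+$ at $z=R$;
\item[(ii)] $R<\infty$ and $W^-_z\le W^+_z$ at $z=R$;
\item[(iii)] $R=\infty$ and $W^+-W^-$ is bounded below.
\end{itemize}
Then $W^-\le W^+$ everywhere.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
The function $V$ is concave in $z$, and for $t>0$
\begin{equation}\label{taylor}
V(z,t)=z-\tfrac14N(t)z^2+o(z^2)\qquad(z\to0).
\end{equation}

\textbf{Step I: An auxiliary function.} Let $|a|<1$ and $B(\beta)=\beta\log(1+R/\beta)$, which is increasing in $\beta$. Suppose that $0<\beta(t)\le R$ and $\frac d{dt}B(\beta(t))=a/4$, and set
\[
\Gamma(z,t)=az+(1-a)\beta\log(1+z/\beta)=z-\frac{1-a}{2\beta}z^2+O(z^3).
\]
Put $\sigma=\frac z{z+\beta}$, $\sigma_R=\frac R{R+\beta}\ge\frac12$ and $j(\sigma)=-\log(1-\sigma)-\sigma$. A computation gives
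\[
\Gamma_z=1-(1-a)\sigma,\quad\A\Gamma=a(1-a)\sigma^2,\quad\Gamma_t=(1-a)\beta'j(\sigma)=a(1-a)\frac{j(\sigma)}{4j(\sigma_R)} .
\]
Since $j(\sigma)/\sigma^2$ is increasing, $j(\sigma)\le4\sigma^2j(\sigma_R)$ for $z\le R$. Thus on $[0,R]$ the function $\Gamma$ is a subsolution if $a>0$ and a supersolution if $a<0$.

\textbf{Step II: Proof of (i).} By scaling take $T=1$. We may assume that $m=V(1,0)>200\delta$. Note that $m\le1$ and $V_z\ge-\delta$. On $[0,1]\times[0,1]$ let
\[
W=me^{-2t}(z-z^2/2)-\delta(z+2t).
\]
Then $-\delta\le W_z\le1$, so $\A W\ge-me^{-2t}z-2\delta\ge W_t$. Also $W_z(1,t)=-\delta$, $W(0,t)\le0$ and $W(z,0)\le mz\le V(z,0)$. By comparison,
\[
V(1,t)\ge\frac m{2e^2}-3\delta\ge\frac m{20},\qquad0\le t\le1 .
\]
Now take $R=1$, $a=m/40$ and $B(\beta(t))=at/4$ in Step I. Then $\beta\le1$, and $\Gamma$ extends continuously to $t=0$ with $\Gamma(z,0)=az\le V(z,0)$. Moreover $\Gamma(1,t)\le2a\le V(1,t)$. Hence $\Gamma\le V$, and \eqref{taylor} gives $\beta(1)\le2/N(1)$. Consequently
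\[
\frac m{160}=B(\beta(1))\le\frac2{N(1)}\log\Big(1+\frac{N(1)}2\Big),
\]
which implies \eqref{univ}.

\textbf{Step III: Proof of (ii).} By scaling take $A=1$. For $y>1$ put $q=1+\log y$, $r=q^2/y$, and
\[
\mu(z,t)=\frac1{(1+qz)(1+qz/y)+2rtz},\qquad W(z,t)=\int_0^z\mu(z',t)\,dz'.
\]
Since $\mu$ decreases in $z$,
\[
W_t=-2r\int_0^zz'\mu^2\,dz'\le-rz^2\mu^2=\A W .
\]
Next, $V_z(z,0)\ge(1-z/2)_+$. The function $\mu(\cdot,0)$ is positive and convex with $\mu(0,0)=1$. Hence $(1-z/2)_+-\mu(z,0)$ is first nonnegative and then negative. Its integral over $(0,\infty)$ is
\[
1-\frac{y\log y}{q(y-1)}\ge0 .
\]
It follows that $W(\cdot,0)\le V(\cdot,0)$. As $W$ is bounded and $V\ge0$, comparison gives $W\le V$. By \eqref{taylor},
\[
N(t)\le2q+2q/y+4q^2t/y .
\]
Given $t$, let $\ell=\log(e+t)$ and choose $y=(e+t)\ell^2$. Then $q=1+\ell+2\log\ell\le\min\{3\ell,y\}$, and so $N(t)\le2\ell+4\log\ell+40$.

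\textbf{Step IV: Proof of (iii).} This can be read off from \cite{BC}; we give a direct argument. Take $A=1$. The solution is radial and $u=0$. Define $\widetilde V$ as in \eqref{defV}, with $k$ replaced by $\int_{\pi|x|^2<s}n$. Integrating the equation over discs gives $\widetilde V_t=\A\widetilde V$. Also $\widetilde V_z(z,0)=(1-z/2)_+$, and $\widetilde V\le\frac1{32\pi}\int|x|^2n=1$ by \eqref{virial}.

Fix $\eta>0$ and let $T$ be large. In Step I take $R=T/\log^2T$ and $\beta(0)=4$, and choose $a<0$ so that $B(\beta(T))=1+\eta$. Then $|a|R=O(1/\log T)$, so $\Gamma(R,t)\ge1$ on $[0,T]$. At $t=0$ we have $\Gamma_z\ge1-z/2$, which gives $\Gamma\ge\widetilde V$ on $[0,2]$. By concavity, $\Gamma(\cdot,0)\ge1$ on $[2,R]$. Therefore $\widetilde V\le\Gamma$, and
\[
n(0,T)\ge\frac2{\beta(T)}=\frac{2+o(1)}{1+\eta}\log T .
\]
Together with (ii), this proves (iii).
\end{proof}

\section{Closeness to a bubble and proof of Proposition \ref{prop:bubble}}

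For a positive function $w\in H^1\cap L^\infty(\R^2)$ put
\[
d(w)^2=\frac{8\int|\nabla w|^2}{\int w^6}+\frac1{8\pi}\int w^4-2 .
\]
This quantity is invariant under $w\mapsto\lambda^{1/2}w(\lambda\,\cdot)$, and it is nonnegative by \eqref{deficit} below. We need a variant of the stability theorem of \cite{CF}. As there, we combine Bakry's lifting to $\R^4$ with the theorem of Bianchi and Egnell \cite{BE}: for $\Phi\in\dot H^1(\R^4)$,
\begin{equation}\label{BE}
\inf_\Theta\|\nabla(\Phi-\Theta)\|_{L^2}^2\le C\Big(\|\nabla\Phi\|_{L^2}^2-\frac{8\pi}{\sqrt6}\|\Phi\|_{L^4}^2\Big),
\end{equation}
where $\Theta$ runs over the multiples of translates and dilates of $(1+|\cdot|^2)^{-1}$.

\begin{Lem}\label{lem:stab}
If $\int w^6=8\sqrt2\pi$ and $\int w^4\le16\pi$, then for some $b\in\R^2$
\[
\|w^4-U_{1,b}\|_X\le C(1+\|w\|_\infty^3)\,d(w).
\]
\end{Lem}

\begin{proof}
Write $d=d(w)$. We have $\|w^4\|_{4/3}\le C$ and $\|\nabla w^4\|_2\le C\|w\|_\infty^3(1+d)$, so we may assume that $d$ is small. Let $\kappa=8^{-1/2}$ and
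\[
\Phi(x,y)=\frac1{w(x)^{-2}+\kappa|y|^2},\qquad(x,y)\in\R^2\times\R^2.
\]
Integrating in $y$, we find
\[
\|\Phi\|_{L^4}^4=\frac\pi{3\kappa}\int w^6=\frac{32\pi^2}3,\qquad\|\nabla\Phi\|_{L^2}^2=\frac{4\pi}{3\kappa}\int|\nabla w|^2+\frac{2\pi}3\int w^4 .
\]
Hence
\begin{equation}\label{deficit}
\|\nabla\Phi\|_{L^2}^2-\frac{8\pi}{\sqrt6}\|\Phi\|_{L^4}^2=\frac{16\pi^2}3d^2 .
\end{equation}
By \eqref{BE} there is $\Theta=[\kappa'(\sigma^2+|x-b|^2+|y-b'|^2)]^{-1}$, with $\kappa',\sigma>0$, such that
\begin{equation}\label{close}
\|\nabla(\Phi-\Theta)\|_{L^2}+\|\Phi-\Theta\|_{L^4}+\|\Phi^2-\Theta^2\|_{L^2}\le Cd .
\end{equation}
Since $\|\Theta\|_{L^4}^4=\frac{\pi^2}6(\kappa'\sigma)^{-4}$, we get $\kappa'\sigma=\kappa+O(d)$. Next,
\[
2\big(\kappa y-\kappa'(y-b')\big)\Theta^2=-\nabla_y(\Phi-\Theta)-2\kappa y(\Phi^2-\Theta^2).
\]
Take the $L^2$ norm on the ball of radius $\sigma$ about $(b,b')$, where $\Theta$ is comparable to $1/\sigma$. This gives
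\[
|b'|+|\kappa\sigma-\kappa'\sigma|\le Cd(1+|b'|+\sigma).
\]
Thus $|b'|+|\sigma-1|+|\kappa'-\kappa|\le Cd$, and \eqref{close} remains true with $(b',\sigma,\kappa')=(0,1,\kappa)$. For this choice,
\[
w^4-U_{1,b}=\frac{2\kappa}\pi\int(\Phi^3-\Theta^3)\,dy .
\]
We have $\|\Phi^2\|_{L^2_y}=Cw^3$ and $\|\Phi^2\|_{L^{4/3}_y}=Cw^{5/2}$. By H\"older's inequality,
\begin{align*}
\|\nabla(w^4-U_{1,b})\|_2&\le C\|w\|_\infty^3\|\nabla(\Phi-\Theta)\|_{L^2}+C\|\nabla\Theta\|_{L^\infty_xL^2_y}\|\Phi^2-\Theta^2\|_{L^2},\\
\|w^4-U_{1,b}\|_{4/3}&\le C\big(\|w^{5/2}\|_2+\|U^{5/8}\|_2\big)\|\Phi-\Theta\|_{L^4}.
\end{align*}
The lemma follows from \eqref{close}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bubble}]
\textbf{Step I: The tail.} Let $t\le\tau$. Applying \eqref{univ} on $[t,2\tau]$ with $\delta=1/\tau$ gives $V(2\tau-t,t)\le CL$. Since $V$ is concave and $V_z\ge-1/\tau$, we get $zV_z\le V\le CL$ for $z\le\tau$. Hence, for $0<s\le\tau$,
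\begin{equation}\label{tail}
\max\{M,8\pi\}-k(s,t)\le\frac{CL}s,\qquad n^*(s,t)\le\frac2s\big(M-k(s/2,t)\big)\le\frac{CL}{s^2}.
\end{equation}
Using also $n\le2$, we obtain
\begin{equation}\label{Fbound}
\int\min\{\sqrt n,\tau n\}\,dx\le\int_0^\tau\sqrt{n^*}\,ds+\tau\big(M-k(\tau,t)\big)\le CL^{3/2}.
\end{equation}

\textbf{Step II: The dissipation.} Let $\rho=\tau^{-2}$, $\varpi(s)=\min\{s^{1/4},\rho^{-3/4}s\}$ and $w=\varpi(n)$. Define $F$ by $F(0)=0$ and $F'(s)=4\int_s^\infty(\varpi')^2$. Then
\[
0\le F(s)\le C\min\{\sqrt s,\tau s\},\qquad F(s)-sF'(s)=4\int_0^ss'\varpi'(s')^2ds'\le\frac{\sqrt s}2+\frac2\tau .
\]
Put $Z=\int w^6$, so that $Z\le\int n^{3/2}\le Z+M/\tau$. The drift does not contribute to the derivative of $\int F(n)$, and
\[
\frac d{dt}\int F(n)=4\int|\nabla w|^2-\int n\big(F(n)-nF'(n)\big)\ge4\int|\nabla w|^2-\frac Z2-\frac C\tau .
\]
We have $Z\le C$ and $\int w^4\le M\le8\pi(1+1/\tau)$. So the right side is at least $\frac12Zd(w)^2-C/\tau$. By \eqref{tail}, some set of area $CL$ carries mass at least $4\pi$, and H\"older's inequality gives $Z\ge L^{-1/2}/C$. With \eqref{Fbound} we conclude that
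\begin{equation}\label{dint}
\int_0^\tau d(w)^2\,dt\le CL^2 .
\end{equation}

\textbf{Step III: Conclusion.} The number $\lambda=8\sqrt2\pi/Z$ lies in $[1/L,L]$. Lemma \ref{lem:stab}, applied to $\lambda^{1/2}w(\lambda\,\cdot)$, gives $\dist_X(w^4,\U_L)\le L^Cd(w)$. The difference $n-w^4$ vanishes where $n\ge\rho$. Where $n<\rho$, it satisfies $0\le n-w^4\le n$ and $|\nabla(n-w^4)|\le3\rho^{3/4}|\nabla w|$. Thus
\[
\|n-w^4\|_X\le C\tau^{-1/2}(1+d(w)),
\]
and \eqref{dint} completes the proof.
\end{proof}

\section{Force balance and proof of Proposition \ref{prop:force}}

We first treat a single time interval, whose length is the turnover time of the fluid.

\begin{Lem}\label{lem:force}
There are absolute constants $\eps_0\in(0,1)$ and $C$ with the following property. Let $(n,u)$ be a regular solution on a neighborhood of $I=[0,\eps_0/\Omega]$, with $M\le16\pi$, and let \eqref{HF} hold on $I$. Put $\D(t)=\dist_X(n(t),\U_\Lambda)$, where $\Lambda\ge1$. If $\eps>0$ and
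\[
\|n(0)-U\|_X\le\eps,\qquad\frac1{|I|}\int_I\D^2\,dt\le\eps^2,
\]
then $\gamma\le C\Lambda^2\Omega^2\eps$.
\end{Lem}

\begin{proof}
Since $\gamma\le\Omega^2$, we may assume that $\eps\le\eps_0$. Write $B_r=B(0,r)$ and $\mathcal R=\{1<|x|<2\}$.

\textbf{Step I: The moving frame.} Fix a nonzero radial function $0\le\chi\in C_c^\infty(\mathcal R)$. Let $\K\in C_c^\infty(B_2)$ be the radial function with $\nabla\K=\chi\nabla U$. It is nonnegative and radially nonincreasing. We normalize $\chi$ so that $\int\K=1$. Define
\[
\dot a(t)=\int\K(x)u(a(t)+x,t)\,dx,\quad a(0)=0,\qquad v(x,t)=u(a(t)+x,t)-\dot a(t).
\]
From now on $n,c,\omega,\phi,f$ are also evaluated at $a(t)+x$. Since $\int\K v=0$, Morrey's inequality gives
\begin{equation}\label{v}
\|v\|_{L^\infty(B_3)}+\|\nabla v\|_{L^4(B_3)}\le C\Omega .
\end{equation}
Put
\[
\xi=n-U,\qquad E(t)=\|\xi(t)\|_X,\qquad\bar E^2=\frac1{|I|}\int_IE^2\,dt,\qquad D_t=\partial_t+v\cdot\nabla .
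\]
Let $c_U$ and $c_\xi$ be the potentials of $U$ and $\xi$. As $\nabla U=U\nabla c_U$,
\begin{equation}\label{xi}
D_t\xi+v\cdot\nabla U=\nabla\cdot J,\qquad J=\nabla\xi-\xi\nabla c_U-U\nabla c_\xi-\xi\nabla c_\xi .
\end{equation}
We have $\|\nabla c_\xi\|_4\le C\|\xi\|_{4/3}$ and $\|\xi\|_4\|\xi\|_{4/3}\le C\|\nabla\xi\|_2\|\xi\|_1\le CE$. Hence
\begin{equation}\label{J}
\|\xi\|_{H^1}+\|J\|_2\le CE,\qquad\|f\|_2\le C\Omega^2(1+E).
\end{equation}

\textbf{Step II: The bubble stays in place.} We claim that
\begin{equation}\label{Ebar}
\bar E\le C\Lambda^2\eps .
\end{equation}
Let $\Psi=(\K,x_1\chi,x_2\chi)$. Then $\int\Psi\,v\cdot\nabla U=0$. Indeed, $\K\nabla U$ is the gradient of a compactly supported function, and
\[
\int x_j\chi\,v\cdot\nabla U=\int x_j\,v\cdot\nabla\K=-\int\K v_j=0 .
\]
By \eqref{v}--\eqref{J}, $|\frac d{dt}\int\xi\Psi|\le C\Omega E$, and so
\begin{equation}\label{mom}
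\Big|\int\xi(t)\Psi\Big|\le C\eps+C\eps_0\bar E,\qquad t\in I .
\end{equation}
Likewise, \eqref{weak} in the moving frame gives
\begin{equation}\label{wk}
\Big|\int\xi(t)\psi\Big|\le C\eps_0\|\psi\|_{C^2},\qquad\psi\in C_c^2(B_2),\quad t\in I .
\end{equation}
The constants here do not depend on $\eps_0$.

The map $(\lambda,b)\mapsto\int U_{\lambda,b}\Psi$ has an invertible differential at $(1,0)$. The differential is diagonal by parity. We have $\partial_{b_j}\int U_{1,b}\,x_j\chi=\int\K=1$. Also $\partial_\lambda\int U_{\lambda,0}\K<0$, because the mass of $U_{\lambda,0}$ in each $B_r$ has negative $\lambda$-derivative. Therefore
\begin{equation}\label{inv}
\|U_{\lambda,b}-U\|_X\le C\Big|\int(U_{\lambda,b}-U)\Psi\Big|
\end{equation}
for $(\lambda,b)$ in a fixed neighborhood $\mathcal O$ of $(1,0)$.

Suppose that $\D(t)\le\eps_0$, and choose a bubble with $\|n(t)-U_{\lambda,b}\|_X\le\D(t)+\eps$. Then \eqref{wk} also holds with $U_{\lambda,b}-U$ in place of $\xi$. For small $\eps_0$ this forces $(\lambda,b)\in\mathcal O$. Indeed, any sequence of bubbles with parameters outside $\mathcal O$ has a subsequence converging in distributions to zero, to a point mass, or to a bubble other than $U$, and none of these equals $U$ on $B_2$. Now \eqref{inv} and \eqref{mom} give
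\[
E(t)\le C\big(\D(t)+\eps+\eps_0\bar E\big).
\]
If instead $\D(t)>\eps_0$, then $E(t)\le\D(t)+C\Lambda^2\le C\eps_0^{-1}\Lambda^2\D(t)$. Taking the mean square over $I$ and fixing $\eps_0$ small, we obtain \eqref{Ebar}.

\textbf{Step III: The weight of the bubble.} Let $Y=\nabla^\perp(-x_2\chi)$. Then $Y\cdot\nabla U=\partial_1\K$, and so
\[
\int U\nabla\phi\cdot Y=-\int\phi\,\partial_1\K=\int\K\,\partial_1\phi\ge\gamma .
\]
Choose $\theta\in C_c^\infty(\operatorname{int}I)$ with $0\le\theta\le1$, $\int\theta\ge|I|/2$, $|\theta'|\le C\Omega$ and $|\theta''|\le C\Omega^2$. Test the equation $D_tv=\Delta v-\nabla P-\ddot a+f$ with $\theta Y$. The pressure and $\ddot a$ drop out, and we get
\begin{equation}\label{bal}
\frac{\gamma|I|}2\le C\Omega^2\int_IE\,dt+|\mathcal S|,\qquad\mathcal S=\iint\big(\theta'v\cdot Y+\theta\,v\cdot\Delta Y+\theta\,v\otimes v:\nabla Y\big).
\end{equation}

We show that every term of $\mathcal S$ contains a factor $v\cdot\nabla U$. Use polar coordinates $(r,\vartheta)$. The polar components of $Y$, $\Delta Y$ and $\nabla Y$ have the form $\alpha_1(r)\cos\vartheta+\alpha_2(r)\sin\vartheta$. Each of them therefore equals $\partial_\vartheta G$ for some $G\in C_c^\infty(\mathcal R)$. From
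\[
\partial_\vartheta v_\vartheta=-\partial_r(rv_r),\qquad\partial_r(rv_\vartheta)=r\omega+\partial_\vartheta v_r
\]
and integration by parts, we find
\begin{align*}
\int v_\vartheta\,\partial_\vartheta G\,dx&=-\int v_r\,\partial_r(rG)\,dx,\\
\int v_\vartheta^2\,\partial_\vartheta G\,dx&=\int v_r\big(v_r\partial_\vartheta G-2rv_\vartheta\partial_rG-2rG\omega\big)dx .
\end{align*}
The remaining terms of $\mathcal S$ already contain $v_r$. On $\mathcal R$ we have $v_r=v\cdot\nabla U/\partial_rU$. Consequently
\[
\mathcal S=\iint H\,v\cdot\nabla U,\qquad H=\theta'h_0+\theta\,(h_1+h_2\cdot v+h_3\omega),
\]
with fixed $h_i\in C_c^\infty(\mathcal R)$, where $h_2$ is vector valued. By \eqref{xi} and \eqref{J},
\begin{equation}\label{S}
|\mathcal S|=\Big|\iint\big(\xi D_tH-J\cdot\nabla H\big)\Big|\le C\int_IE\big(\|D_tH\|_{H^{-1}}+\|\nabla H\|_2\big)dt .
\end{equation}

\textbf{Step IV: Estimate of $H$.} Let $\mathbb P$ be the Leray projection and $Q=\nabla\Delta^{-1}(\partial_iv_j\partial_jv_i)$. Then
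\[
D_tv=\nabla^\perp\omega+(Q-\ddot a)+\mathbb Pf,\qquad D_t\omega=\Delta\omega+\nabla^\perp\cdot f .
\]
The Calder\'on--Zygmund inequality gives $\|\nabla Q\|_{p/2}\le Cp\|\nabla u\|_p^2\le C\Omega^2$. Integrating the first equation against $\K$ and using $\int\K\,\partial_tv=0$, we get $|\int\K(Q-\ddot a)|\le C(\Omega^2+\|f\|_2)$. By Poincar\'e's inequality, $\|Q-\ddot a\|_{L^2(B_2)}$ obeys the same bound. The terms of $D_tH$ in which $D_t$ falls on $\theta$, $\theta'$ or $h_i$ are $O(\Omega^2)$ in $L^2$, by \eqref{v}. Therefore
\[
\|D_tH\|_{H^{-1}}+\|\nabla H\|_2\le C\Omega^2(1+E)+C\|\nabla\omega\|_{L^2(B_2)} .
\]
The energy estimate for $\omega$, with a cutoff supported in $B_3$, gives
\[
\int_I\|\nabla\omega\|_{L^2(B_2)}^2dt\le C\Omega^2+C\int_I\big(\Omega^3+\|f\|_2^2\big)dt\le C|I|\,\Omega^4(1+\bar E^2).
\]
Inserting these bounds in \eqref{S} and \eqref{bal}, we obtain $\gamma\le C\Omega^2\bar E(1+\bar E)$. Since also $\gamma\le\Omega^2$, it follows that $\gamma\le C\Omega^2\bar E$. Now use \eqref{Ebar}.
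\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:force}]
The function $\D(t)=\dist_X(n(t),\U_L)$ is continuous for $t>0$. By Proposition \ref{prop:bubble} and the weak $L^1$ bound for the maximal function, there is $t_0\in(0,\tau/2)$ such that
\[
\frac1h\int_{t_0}^{t_0+h}\D^2\,dt\le\frac{L^C}\tau\qquad\text{for all }0<h\le\tau/2 .
\]
Letting $h\to0$, we find $U_{\lambda,b}\in\U_L$ with $\|n(t_0)-U_{\lambda,b}\|_X\le L^C\tau^{-1/2}$. Move $(b,t_0)$ to the origin and rescale by $\lambda$. This changes $X$ norms by a factor at most $L^2$ and maps $\U_L$ into $\U_{L^2}$. Condition \eqref{HF} holds with $\gamma/L$ and $L^2\Omega$ in place of $\gamma$ and $\Omega$. In the old variables, the interval in Lemma \ref{lem:force} has length at most $L^2\le\tau/2$. The lemma, with $\Lambda=L^2$ and $\eps=L^C\tau^{-1/2}$, gives the result.
\end{proof}

\section{Appendix: Proof of Propositions \ref{prop:V} and \ref{prop:comp}}

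\begin{proof}[Proof of Proposition \ref{prop:V}]
We first prove that
\begin{equation}\label{k}
k_t\le4\pi s\,k_{ss}+kk_s\quad\text{a.e.}
\end{equation}
This is \cite[Proposition 3.1]{WWZ}; see also \cite{DN}. We include an argument that allows level sets of positive measure.

Fix $s,t>0$ and put $\rho=n^*(s,t)>0$ and $S_h=\{\rho<n<\rho+h\}$. If $0<s'<s$ and $h=n^*(s',t)-\rho>0$, then $|S_h|\le s-s'$, and $|\{n>\sigma\}|\ge s'$ for $\sigma<\rho+h$. The coarea formula and the isoperimetric inequality give
\begin{equation}\label{iso}
h\sqrt{4\pi s'}\le\int_{S_h}|\nabla n| .
\end{equation}
In particular, $n^*$ is locally Lipschitz in $s>0$. Also $k$ is locally Lipschitz in $t>0$.

Assume that $k_t$ and $k_{ss}$ exist at $(s,t)$. Choose a set $\Sigma$ with $|\Sigma|=s$ and $\{n>\rho\}\subset\Sigma\subset\{n\ge\rho\}$. Then $k(s,t')\ge\int_\Sigma n(t')$ with equality at $t'=t$, so $k_t=\int_\Sigma n_t$. Almost everywhere on $\{n=\rho\}$ we have $\nabla n=0$ and $\Delta n=0$, and hence $n_t=\rho n$. Test the equation with $\min\{1,(n-\rho)_+/h\}$ and let $h\to0$. The drift term vanishes, and the chemotactic term tends to $\rho\int_{n>\rho}n$. Thus
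\[
k_t=\rho k-\lim_{h\to0}\frac1h\int_{S_h}|\nabla n|^2 .
\]
If $k_{ss}=0$, this gives \eqref{k}. If $k_{ss}<0$, then \eqref{iso} and the Cauchy--Schwarz inequality give
\[
\frac1h\int_{S_h}|\nabla n|^2\ge\frac{4\pi s'h}{s-s'}\longrightarrow-4\pi sk_{ss}\qquad(s'\uparrow s),
\]
and \eqref{k} follows again.

In terms of $V$, \eqref{k} reads $\partial_tV_z\ge\partial_z(\A V)$. Since $\A V\to0$ as $z\to0$, integration in $z$ and $t$ gives the supersolution inequality. Finally, $V_{zz}=-\frac12n^*(4\pi z,t)$ is continuous for $t>0$, because rearrangement is a contraction in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
For $\eps>0$ let $G=W^+-W^-+\eps(1+z+4t)$. If $G$ is not positive everywhere, then there is a first time $t>0$ at which $G(\cdot,t)\ge0$ has a zero, say at $z>0$. This zero is not at $z=R$, where $G>0$ in case (i) and $G_z>0$ in case (ii). So $W^+_z=W^-_z-\eps$ and $W^+_{zz}\ge W^-_{zz}$ at $(z,t)$. As $|W_z^\pm|\le1$, this gives $\A W^+\ge\A W^--3\eps$ there. Hence
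\[
G(z,t)-G(z,t-h)\ge\eps h+o(h)\qquad(h\downarrow0),
\]
which contradicts $G(z,t-h)>0=G(z,t)$. Thus $G>0$, and we let $\eps\to0$.
\end{proof}

\end{document}
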